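\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\Hs}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Optimal estimates for bound states]{Optimal weighted estimates for the bound states of $N$-body Schr\"odinger operators: Thresholds and convex distortions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ammann, Mougel, and Nistor proved that the bound states of $N$-body Schr\"odinger operators satisfy $\min\{d,1\}^{|\alpha|}\partial^\alpha u\in L^2$, where $d$ is the distance to the collision planes. We show that the weight can be taken to grow at infinity, also along the collision planes. If the interactions decay like $r^{-2\gamma}$, $0\le\gamma\le1$, then each derivative in a direction $v$ carries the weight $\min\{\ell_v,\ell_v^\gamma\}$, where $\ell_v$ is the distance to the planes that do not contain $v$. The exponent is optimal. The estimates hold at all eigenvalues, thresholds included, they are locally uniform in the eigenvalue, and they are of analytic type for analytic interactions. For a Coulomb system we obtain the exponent $1/2$ and the bound $C^{k+1}k!$ for derivatives of order $k$, with one constant $C$ for all normalized bound states. This exponent is sharp for every neutral atom and positive ion.
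\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine the optimal weights in the regularity theorem of Ammann, Mougel, and Nistor \cite[Theorem~1.1]{AMN} for $N$-body potentials with a given rate of decay. The weight of \cite{AMN} is the same in all directions and is bounded. Ours depend on the direction and are unbounded. No decay of the eigenfunction is assumed beyond square integrability.

\subsection{Notation and assumptions}
Let $X=\RR^n$ and let $\F$ be a finite family of linear subspaces of $X$, the \emph{collision planes}. We assume that $\F$ is stable under intersections, $\{0\}\in\F$, and $X\notin\F$, and we put $\F^+:=\F\cup\{X\}$. For a subspace $Y$ we write $x=x_Y+x^Y$, with $x_Y\in Y$ and $x^Y\in Y^\perp$, and $d_Y(x):=|x^Y|$. Let
\[
 d:=\min_{Y\in\F}d_Y,\qquad \delta:=\min\{d,1\},\qquad \Omega:=\{d>0\},\qquad \jx:=(1+|x|^2)^{1/2}.
\]
Derivatives are taken on $\Omega$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.

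We fix $\nu\in\{1,2\}$, the order of the singularities, and $\gamma\in[0,1]$. To a unit vector $v$ we associate
\begin{equation}\label{eq.weights}
 \ell_v:=\min\{d_Y\mid Y\in\F,\ v\notin Y\}\qquad\text{and}\qquad w_v:=\min\{\ell_v,\ell_v^\gamma\}\ \ge\ \delta .
\end{equation}
The \emph{energy space} $\Hs$ is the completion of $C_c^\infty(\Omega)$ in the norm $\|\psi\|_\Hs^2:=\|\nabla\psi\|^2+\|\delta^{-\nu/2}\psi\|^2$. We consider $H=-\Delta+V$, where $V\in C^\infty(\Omega)$ satisfies the following conditions for some constants $A_j\ge1$ and all unit vectors $v$.
\begin{enumerate}[(V1)]
\item $|\partial_v^jV|\le A_j\,j!\,\delta^{-\nu}\min\{\ell_v,1\}^{-j}$ for $j\ge0$.
\item $\|\nabla\psi\|^2+\operatorname{Re}\int V|\psi|^2\ge A_0^{-1}\|\psi\|_\Hs^2-A_0\|\psi\|^2$ for $\psi\in\Hs$.
\item If $\gamma>0$, then $V$ is real and $|\partial_v^jV|\le A_j\,j!\,\ell_v^{-j-2\gamma}$ on $\{\ell_v\ge1\}$ for $j\ge1$.
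\end{enumerate}
We speak of the \emph{analytic case} if $A_j=A^{j+1}$ for some $A$. A \emph{bound state} with eigenvalue $E$ is a non-zero $u\in\Hs$ such that $Hu=Eu$ on $\Omega$. It is smooth on $\Omega$.

For Coulomb-type singularities ($\nu=1$), condition (V2) follows from (V1) after enlarging $A_0$, and $\Hs=H^1(X)$ if $\F$ contains no hyperplane (Remark~\ref{rem.garding}). The bound states are then the usual eigenfunctions. For $\nu=2$, (V2) is a subcriticality condition of Hardy type.

\begin{example}\label{ex.potentials}
(a) The potentials $\sum_Ya_Yd_Y^{-1}+a_X$ of \cite[Theorem~1.1]{AMN} have complex coefficients that are smooth on a blown-up space $X_\F$. They satisfy our assumptions with $\nu=1$ and $\gamma=0$. The inverse square potentials of \cite{AMN} satisfy (V1) with $\nu=2$. See Appendix~\ref{app}.

(b) Let $V(x)=\sum_{Y\in\F}V_Y(x^Y)$, with $V_Y$ real and
\[
 |\partial^\alpha V_Y(z)|\le C_\alpha|z|^{-\nu-|\alpha|}\ \ (|z|\le1),\qquad
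 |\partial^\alpha V_Y(z)|\le C_\alpha|z|^{-2\gamma-|\alpha|}\ \ (|z|\ge1).
\]
Then (V1) and (V3) hold, because $\partial_v$ annihilates the terms with $v\in Y$ and $d_Y\ge\ell_v$ for the others. Coulomb interactions give $\gamma=1/2$. Inverse square and Yukawa interactions give $\gamma=1$. All three belong to the analytic case.
\end{example}

\subsection{The main results and comments}

\begin{theorem}\label{thm.main}
Assume {\rm(V1)--(V3)} and let $E_0>0$. Let $a=0$ or, if $\nu=1$ and all $Y\in\F$ have codimension at least three, let $0\le a<3/2$. Then every bound state $u$ with $|E|\le E_0$ satisfies
\begin{equation}\label{eq.main}
 \bigl\|\delta^{-a}\,w_{v_1}\cdots w_{v_k}\ \partial_{v_1}\cdots\partial_{v_k}\partial^\beta u\bigr\|\le C_k\,k!\,\|u\|
\end{equation}
for all $k\ge0$, all unit vectors $v_1,\dots,v_k$, and $|\beta|\le1$. The constant $C_k$ depends only on $k$, $\F$, $\gamma$, $a$, $E_0$, and $(A_j)$. In the analytic case one can take $C_k=C^{k+1}$.
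\end{theorem}

For the Hamiltonians of atomic physics, the theorem takes the following form.

\begin{theorem}\label{thm.coulomb}
Let $V=\sum_{Y\in\F}q_Yd_Y^{-1}$, where $q_Y\in\RR$ and all $Y\in\F$ have codimension at least three. Let $0\le a<3/2$.
\begin{enumerate}[\rm(i)]
\item There is a constant $C$ such that all eigenfunctions of $H$ satisfy \eqref{eq.main} with $w_v=\min\{\ell_v,\ell_v^{1/2}\}$ and $C_k=C^{k+1}$. In particular,
\[
 \bigl\|\min\{d,d^{1/2}\}^{|\alpha|}\,\partial^\alpha u\bigr\|\le C^{|\alpha|+1}\,|\alpha|!\,\|u\|\qquad\text{for all }\alpha .
\]
\item Let $H$ be the Hamiltonian on $L^2(\RR^{3N})$ of a neutral atom or a positive ion, and let $\gamma>1/2$. Then there is no sequence $(C_k)$ for which all eigenfunctions satisfy \eqref{eq.main}.
\end{enumerate}
\end{theorem}

The other features of \eqref{eq.main} are sharp as well (Subsection~\ref{ssec.sharp}). In particular, for each $\gamma<1$ there is a potential as in Example~\ref{ex.potentials}(b) with a single bound state for which every larger exponent makes the left side of \eqref{eq.main} infinite for large $k$. For $\gamma=1$, the operators $w_v\partial_v$ are scale invariant, so all bound states satisfy symbol estimates at infinity. In the analytic case they are then dilation analytic (Corollary~\ref{cor.dilation}).

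Let us compare with earlier work. The result $\delta^{|\alpha|}\partial^\alpha u\in L^2$ of \cite{AMN} improved on \cite{ACN}. It allows all $L^2$-solutions on $\Omega$. We require $u\in\Hs$, and Remark~\ref{rem.sharp}(iv) shows that this cannot be dropped. For atoms and molecules, Fournais and S\o rensen \cite{FS} proved that $\lambda_\alpha^{|\alpha|-b}\partial^\alpha u\in L^2$ for $|\alpha|\ge1$ and $b<5/2$. Here $\lambda_\alpha$ is the smallest of the functions $\min\{\ell_v,1\}$, with $v$ a direction occurring in $\alpha$. For atoms, this is contained in the case $\gamma=0$ of \eqref{eq.main}. They remark that the truncation of the distance is to be expected unless one assumes that $u$ decays. Analytic estimates with bounded weights go back to \cite{FHHS} for derivatives along collision planes; see also \cite{MM} for Hartree--Fock orbitals. Our main contribution is the case $\gamma>0$.

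Away from thresholds, eigenfunctions decay exponentially \cite{FH} and, for dilation analytic potentials, are dilation analytic \cite{BC}. Polynomial weights are then harmless for a single eigenfunction, but the constants degenerate as $E$ approaches a threshold, as in a Rydberg or an Efimov series. Regularity with respect to a conjugate operator \cite{CGH,MW} likewise rests on a Mourre estimate. At a threshold the decay may be only polynomial. It has been studied at two-cluster thresholds in \cite{SW} and at the bottom of the essential spectrum in \cite{BB,HJL}. Our proof uses no spectral information about $H$ or its subsystems.

We compare the pull-backs of $u$ under two maps $x\mapsto x+s\omega(x)$, where $\omega$ is a bounded vector field that is tangent to the collision planes and is, on the relevant region, the gradient of a convex function. Three ingredients are borrowed. Distortions of this form were used by Hunziker \cite{Hun}. Testing an eigenfunction against its own dilate is Weidmann's proof of the virial theorem \cite{Wei}. The convex functions are variants of those of Graf \cite{Graf} and Yafaev \cite{Yaf}.

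\subsection{Contents of the paper}
Section~\ref{sec.prelim} reduces mixed derivatives to pure ones. Section~\ref{sec.local} contains the elliptic estimates near the collision planes. Section~\ref{sec.infinity}, the main part, proves the estimates at infinity. In Section~\ref{sec.results} we deduce the theorems and show that they are optimal. The appendix verifies (V1) for the potentials of \cite{AMN}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Conventions}
For $Z\in\F^+$, let $\nabla_Z$ be the gradient along $Z$ and
\[
 \ell_Z:=\min\{d_W\mid W\in\F,\ W\not\supset Z\},\qquad \ell_{\{0\}}:=\infty .
\]
Then $\ell_v\ge\ell_Z$ for $v\in Z$, with equality if $Z$ is the smallest element of $\F^+$ containing $v$. By the equivalence of norms on $X/(Y\cap W)$, there is $K\ge1$ such that
\begin{equation}\label{eq.intersection}
 d_{Y\cap W}\le K(d_Y+d_W),\qquad Y,W\in\F^+ .
\end{equation}
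We write $\nabla^kf[\xi^k]$ for the $k$th derivative of $f$ evaluated on $(\xi,\dots,\xi)$. If $\xi$ is a vector field, it is not differentiated in this expression.

In Sections~\ref{sec.local} and~\ref{sec.infinity}, $u$ is a bound state with $\|u\|=1$ and $|E|\le E_0$. A non-negative sequence is \emph{controlled} if it is bounded by a sequence $(C_k)$ as in Theorem~\ref{thm.main}, which may also depend on fixed auxiliary parameters. Thus $C_k\le C^{k+1}$ in the analytic case. The symbol $C_k$ always denotes such a sequence, and $C$ does not depend on $k$. Both may change from line to line.

For non-negative sequences, we write $\mathsf a\preceq\mathsf b$ if
\[
 \mathsf a_k\le C_k+\sum_{j=0}^kC_j\,\mathsf b_{k-j}\qquad\text{for all }k.
\]
This relation is transitive. If $\mathsf a\preceq\mathsf b$ and $\mathsf b$ is controlled, then so is $\mathsf a$.

\begin{lemma}\label{lem.recursion}
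If $\mathsf a_k\le\mathsf b_k+\sum_{j=1}^kC_j\mathsf a_{k-j}$ for all $k\ge0$, then $\mathsf a\preceq\mathsf b$.
\end{lemma}

\begin{proof}
Let $g(s):=\sum_{j\ge1}C_js^j$. The formal series $\sum\mathsf a_ks^k$ is majorized by $(1-g(s))^{-1}\sum\mathsf b_ks^k$. If $g$ has a positive radius of convergence, then so does $(1-g)^{-1}$.
\end{proof}

\begin{remark}\label{rem.garding}
For $\psi\in C_c^\infty(\Omega)$ and $Y\in\F$ we have $\int d_Y^{-1}|\psi|^2\le2\|\psi\|\,\|\nabla\psi\|$. In codimension $p\ge2$ this follows from $\Delta d_Y=(p-1)/d_Y$, and in codimension one from Hardy's inequality. Hence, for $\nu=1$, (V1) implies (V2) and $\Hs=H^1_0(\Omega)$. Subspaces of codimension at least two have zero capacity, so $\Hs=H^1(X)$ if $\F$ contains no hyperplane.
\end{remark}

\subsection{From pure to mixed derivatives}

\begin{lemma}\label{lem.polar}
Let $f\in C^\infty(\Omega)$ and let $g$ be measurable. If $\|g\,\partial_\xi^kf\|\le1$ for all $\xi$ in a closed ball of radius $r$ in a subspace $Z$, then $\|g\,\partial_{v_1}\cdots\partial_{v_k}f\|\le(2e/r)^k$ for all unit vectors $v_i\in Z$.
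\end{lemma}

\begin{proof}
Let $\xi_0$ be the center and $\xi_S:=\xi_0+\frac rk\sum_{i\in S}v_i$ for $S\subset\{1,\dots,k\}$. Then $k!\,(r/k)^k\partial_{v_1}\cdots\partial_{v_k}=\sum_S(-1)^{k-|S|}\partial_{\xi_S}^k$.
\end{proof}

For $p\in\ZZ^\F$, we define the \emph{cell} $Q_p$ and its enlargement $Q_p^*$ by
\[
 Q_p:=\bigcap_{Y\in\F}\{2^{p_Y}\le d_Y\le2^{p_Y+1}\},\qquad
 Q_p^*:=\bigcap_{Y\in\F}\{2^{p_Y-1}\le d_Y\le2^{p_Y+2}\}.
\]
The cells cover $\Omega$, and the sets $Q_p^*$ are compact and have bounded overlap. Between a point of $Q_p$ and a point of $Q_p^*$, each of the functions $d_Y$, $\delta$, $\ell_v$, $w_v$ changes by a factor of at most four.

\begin{lemma}\label{lem.cells}
Let $x\in Q_p$, let $v_1,\dots,v_k$ be unit vectors, $k\ge1$, and let $0<t_i\le\ell_{v_i}(x)$. Then, for $f\in C^\infty(\Omega)$,
\[
 \frac{t_1\cdots t_k}{k!}\,\|\partial_{v_1}\cdots\partial_{v_k}f\|_{L^2(Q_p)}\le C^k\sum_{i=1}^k\sum_{j=0}^k\frac{t_i^j}{j!}\,\|\partial_{v_i}^jf\|_{L^2(Q_p^*)},
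\]
where $C$ depends only on $\F$.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.4.2]{Hor}, there are $\theta_Y\in C_c^\infty(Y^\perp)$, supported in $\{1/2\le|z|\le4\}$ and equal to $1$ on $\{1\le|z|\le2\}$, with $|\nabla^j\theta_Y|\le(Ck)^j$ for $j\le k$. Let $\theta(y):=\prod_Y\theta_Y(2^{-p_Y}y^Y)$. The derivative $\partial_{v_i}$ acts only on the factors with $v_i\notin Y$, and for these $t_i\le2^{p_Y+1}$. So $t_i^j|\partial_{v_i}^j\theta|\le(Ck)^j$ for $j\le k$. Plancherel's theorem and the inequality $\prod_i|t_iv_i\cdot\xi|\le\sum_i|t_iv_i\cdot\xi|^k$ give
\[
 t_1\cdots t_k\|\partial_{v_1}\cdots\partial_{v_k}(\theta f)\|\le\sum_it_i^k\|\partial_{v_i}^k(\theta f)\| .
\]
We conclude by the Leibniz rule and $\binom kjk^{k-j}\le e^kk!/j!$.
\end{proof}

\section{Regularity near the collision planes}\label{sec.local}

The methods of this section are standard; compare \cite{FHHS,FS}. We fix a unit vector $v$, and all constants are independent of it. Let
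\[
 \lambda:=\Bigl(\sum_{Y\not\ni v}d_Y^{-2}\Bigr)^{-1/2},\qquad \sigma:=\lambda(1+\lambda)^{\gamma-1},\qquad g_k:=\frac{\sigma^k\partial_v^ku}{k!}.
\]
Then $\sigma\le w_v\le C\sigma$, $|\nabla\sigma|\le C$, and $|\nabla^2\sigma|\le C/\sigma$.

\begin{proposition}\label{prop.local}
Assume either that $\gamma=0$ or that
\begin{equation}\label{eq.far}
 \|\ell_v^{k\gamma}\partial_v^ku\|_{L^2(\{\ell_v\ge1\})}\le C_kk!\qquad\text{for all }k.
\end{equation}
Then $\|\delta^{-a}w_v^k\,\partial_v^k\partial^\beta u\|\le C_kk!$ for $|\beta|\le1$ and $a$ as in Theorem~\ref{thm.main}.
\end{proposition}

\begin{proof}
\emph{Step 1: a qualitative statement.} Let $\zeta$ be a real, bounded Lipschitz function. Suppose that, near $\supp\zeta$, a function $g$ agrees with an element of $\Hs$ and solves $(H-E)g=F$ in $\Omega$. Testing with $\zeta^2\bar g$ and using (V2), we obtain
\begin{equation}\label{eq.cacc}
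 \|\zeta\nabla g\|+\|\delta^{-\nu/2}\zeta g\|\le C\bigl(\|\zeta g\|+\|g\nabla\zeta\|+\|\delta^{\nu/2}\zeta F\|\bigr).
\end{equation}
Differentiating the equation for $u$ gives
\begin{equation}\label{eq.diff}
 (H-E)\frac{\partial_v^ku}{k!}=-\sum_{j=1}^k\frac{\partial_v^jV}{j!}\,\frac{\partial_v^{k-j}u}{(k-j)!}.
\end{equation}

We claim that $\partial_v^ku$ agrees on $\{\ell_v>\eps\}$ with an element of $\Hs$, for all $k$ and $\eps>0$. Assume this for the orders less than $k$. On $\{\ell_v>\eps/4\}$, translation by $hv$, with $|h|$ small, changes every $d_Y$ by a factor of at most two. Hence the difference quotient $g$ of $\partial_v^{k-1}u$ with step $hv$ agrees on $\{\ell_v>\eps/2\}$ with an element of $\Hs$. On that set, $g$ and $\delta^{\nu/2}(H-E)g$ are bounded in $L^2$ as $h\to0$, by \eqref{eq.diff}, (V1), and the induction hypothesis. The claim follows from \eqref{eq.cacc} and weak compactness.

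\emph{Step 2: the case $a=0$.} Let $\mathsf n_k:=\|\sigma^k\nabla\partial_v^ku\|/k!+\|\delta^{-\nu/2}g_k\|$. Then $\mathsf n_0\le C$ by \eqref{eq.cacc}. For $k\ge1$, we apply \eqref{eq.cacc} to \eqref{eq.diff} with $\zeta=(\min\{\sigma,1/\eps\}-\eps)_+^k$ and let $\eps\to0$. We have $|\nabla\zeta|\le Ck\sigma^{k-1}$, and $|\partial_v^jV|\le A_jj!\,\delta^{-\nu}\sigma^{-j}$ by (V1) and (V3). Therefore
\[
 \mathsf n_k\le C\Bigl(\|g_k\|+\mathsf n_{k-1}+\sum_{j=1}^kA_j\mathsf n_{k-j}\Bigr).
\]
The part of $\|g_k\|$ coming from $\{\sigma\le1\}$ is at most $\mathsf n_{k-1}$. The rest is zero if $\gamma=0$ and is controlled by \eqref{eq.far} otherwise. So $(\mathsf n_k)$ is controlled, by Lemma~\ref{lem.recursion}. The same limit shows that $g_k\in\Hs$, with controlled norms.

\emph{Step 3: the case $a>0$.} Here $\nu=1$, $\Hs=H^1(X)$, and all codimensions are at least three. For $0\le b<1/2$ we have
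\begin{equation}\label{eq.hardy}
 \|\delta^{-1-b}g\|\le C\bigl(\|\delta^{-b}\nabla g\|+\|g\|\bigr),\qquad \|\delta^{-b}\nabla^2g\|\le C\|\delta^{-b}\Delta g\|,
\end{equation}
for $g\in H^1(X)$ and $g\in H^2(X)$, respectively. The first bound follows from the weighted Hardy inequality on each $Y^\perp$. The second holds because $1$ and $d_Y^{-2b}$ are $A_2$ weights, and Riesz transforms are bounded on $L^2$ with such weights \cite[Chapter~V]{Stein}. Note also that $g\in H^1(X)$ and $\Delta g\in L^2(\Omega)$ imply $g\in H^2(X)$, since $C_c^\infty(\Omega)$ is dense in $H^1(X)$.

Let $G_k:=\sigma^k|\nabla^2\partial_v^ku|/k!$ for $k\ge0$ and $G_{-1}:=\delta^{-1}|\nabla u|$. The Leibniz rule and the equation give
\[
 \Bigl|\nabla^2g_k-\frac{\sigma^k}{k!}\nabla^2\partial_v^ku\Bigr|\le C(G_{k-1}+G_{k-2}),\qquad
 \frac{\sigma^k}{k!}|\Delta\partial_v^ku|\le\delta^{-1}\sum_{j=0}^kC_j|g_{k-j}|,
\]
where the first difference vanishes for $k=0$. Suppose that $\|\delta^{-1-b}g_k\|$ is controlled. By induction on $k$, \eqref{eq.hardy}, and Lemma~\ref{lem.recursion}, we then have $g_k\in H^2(X)$, and $\|\delta^{-b}\nabla^2g_k\|+\|\delta^{-b}G_k\|$ is controlled. (The term $G_{-1}$ is bounded by \eqref{eq.hardy} once the case $k=0$ is known.)

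The supposition holds for $b=0$ by Step 2 and \eqref{eq.hardy}. So $\|g_k\|_{H^2}$ is controlled, and two applications of Hardy's inequality give the supposition for all $b<1/2$. By \eqref{eq.hardy} again, $\|\delta^{-1-b}\nabla g_k\|$ is controlled. Finally,
\[
 \frac{\sigma^k}{k!}|\nabla\partial_v^ku|\le|\nabla g_k|+C\,\frac{\sigma^{k-1}}{(k-1)!}|\nabla\partial_v^{k-1}u|,
\]
and Lemma~\ref{lem.recursion} completes the proof.
\end{proof}

Our assumptions for any $\gamma$ imply those for $\gamma=0$. Hence, by Lemma~\ref{lem.polar}, we always have
\begin{equation}\label{eq.unweighted}
 \|\nabla_Z^k\partial^\beta u\|_{L^2(\{\ell_Z\ge\eps\})}\le C_kk!,\qquad Z\in\F^+,\quad\eps>0,\quad|\beta|\le1 .
\end{equation}

\section{Regularity at infinity}\label{sec.infinity}

In this section we prove \eqref{eq.far} for $\gamma>0$. Since $V$ is real, so is $E$, and we may assume that $u$ is real.

\subsection{Adapted convex functions}

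\begin{definition}
Let $Y\in\F$. A smooth function $f$ on $X\smallsetminus Y$ is \emph{$Y$-adapted} if there is $\eps_0>0$ such that $\nabla f\in W$ on $\{d_W<\eps_0d_Y\}$, for all $W\in\F$ with $W\supset Y$. On that set, $f$ is then locally a function of $x_W$. A \emph{gauge} for $Y$ is a convex, $Y$-adapted function $m$ of $x^Y$ that is positively homogeneous of degree one and satisfies $d_Y\le m\le2d_Y$.
\end{definition}

We follow the construction of \cite{Graf,Yaf}, with one linear function added to the maximum.

\begin{lemma}\label{lem.gauge}
Let $Y\in\F$, let $z_0\in Y^\perp$ be a unit vector, and let $Z_0$ be the smallest element of $\F^+$ that contains $Y$ and $z_0$. There are a closed ball $\mathcal B$ of positive radius in $Z_0\cap Y^\perp$ and a conic neighborhood $\mathcal C$ of $z_0$ in $Y^\perp$ with the following property. For each $\xi\in\mathcal B$ there is a gauge $m$ for $Y$ such that $m(x)=\xi\cdot x$ for $x^Y\in\mathcal C$. The constant $\eps_0$ and the bounds on the derivatives of $m$ on $\{d_Y=1\}$ are uniform in $\xi$.
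\end{lemma}

\begin{proof}
Passing to $Y^\perp$ and the subspaces $W\cap Y^\perp$, $W\supset Y$, we may assume $Y=\{0\}$. For a small $\eta>0$, let $\mathcal B:=\{\xi\in Z_0\mid|\xi-(1+3\eta)z_0|\le\eta\}$. Consider the finite family $(f_i)$ of convex functions
\[
 f_*(z):=\xi\cdot z,\qquad f_Z(z):=(1+\eta^{\dim Z})^{1/2}|z_Z|,\quad\{0\}\ne Z\in\F^+ .
\]
Their maximum is at least $f_X(z)\ge|z|$. At $z_0$ it is attained only by $f_*$, since $f_*(z_0)\ge1+2\eta$.

Let $z$ be a unit vector in some $W\in\F$. We claim that every $f_i$ that is maximal at $z$ factors through the orthogonal projection onto $W$. If $f_*$ is maximal, then $\xi\cdot z\ge1$, so $|z-z_0|^2\le8\eta$. For small $\eta$ this forces $z_0\in W$, and hence $\xi\in Z_0\subset W$. If $f_Z$ is maximal, then $f_Z(z)\ge1$, so $d_Z(z)^2\le\tau:=\eta^{\dim Z}$. Suppose that $T:=Z\cap W\ne Z$. By \eqref{eq.intersection}, $d_T(z)^2\le K^2\tau<1$, so $T\ne\{0\}$. For small $\eta$ we then get
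\[
 f_T(z)^2\ge(1+\tau/\eta)(1-K^2\tau)>1+\tau\ge f_Z(z)^2,
\]
a contradiction. So $Z\subset W$, which proves the claim.

By compactness in $(z,\xi)$, there are $\eps_0,\vartheta>0$ such that, on $\{d_W<\eps_0|z|\}$, the $f_i$ that are not functions of $z_W$ are less than $(1-\vartheta)\max_jf_j$. Define
\[
 m(z):=\int\max_i\,t_if_i(z)\ \prod_i\varphi(t_i)\,dt_i ,
\]
where $\varphi$ is a smooth probability density with mean $1$, supported sufficiently close to $1$. Then $m$ is convex and homogeneous, $|z|\le m\le2|z|$, it depends only on $z_W$ on $\{d_W<\eps_0|z|\}$, and it equals $f_*$ near $z_0$. To see that $m$ is smooth near $z\ne0$, discard the $f_i$ with $f_i(z)\le|z|/2$, which do not contribute. The others are smooth and positive near $z$. The substitution $s_i=t_if_i(z)$ then shows that $m$ is smooth, jointly in $(z,\xi)$.
\end{proof}

\subsection{An induction over the semilattice}
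For $Y\in\F$, $Z\in\F^+$, and $0<\eps\le1$, let
\[
 \Gamma(Y,Z,\eps):=\{d_Y\ge\eps,\ \ell_Z\ge\eps\,d_Y\}.
\]

\begin{proposition}\label{prop.infinity}
For all such $Y$, $Z$, and $\eps$, we have
\begin{equation}\label{eq.PY}
 \|d_Y^{k\gamma}\,\nabla_Z^ku\|_{L^2(\Gamma(Y,Z,\eps))}\le C_kk! .
\end{equation}
\end{proposition}

The proof is by induction on $\dim Y$ and takes up the rest of this section. We fix $Y$ and assume the result for all $T\in\F$ with $T\subsetneq Y$. The letter $T$ will always run over these subspaces. Let $\kappa:=1/(12K)$, and define the inner and the outer region by
\[
 I:=\{d_Y<\kappa\,d_T\text{ for all }T\},\qquad O:=X\smallsetminus I .
\]
For $Y=\{0\}$ the outer region is empty. In general, $\Gamma(Y,Z,\eps)\cap O\subset\bigcup_T\Gamma(T,Z,\kappa\eps)$ and $d_Y\le d_T$. So the induction hypothesis gives
\begin{equation}\label{eq.outer}
 \|d_Y^{k\gamma}\,\nabla_Z^ku\|_{L^2(\Gamma(Y,Z,\eps)\cap O)}\le C_kk!\qquad\text{for all }Z\text{ and }\eps .
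\end{equation}

Let $m$ be a gauge for $Y$, and fix a gauge $m_T$ for each $T$. Let $\phi:\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. On $X\smallsetminus Y$ we put
\[
 \chi:=\prod_T\phi\Bigl(\frac m{\kappa\,m_T}\Bigr).
\]
Then $\chi=1$ on $I$. Since $d_Y\le d_T$, the function $\chi$ is $Y$-adapted and $\nabla^j\chi=O(d_Y^{-j})$ for each $j$. On $\supp\chi$ we have $d_Y\le6\kappa d_T$ for all $T$. Taking $T=Y\cap W$ with $W\not\supset Y$ and using \eqref{eq.intersection}, we find
\begin{equation}\label{eq.suppchi}
 \ell_Y\ge d_Y\qquad\text{on }\supp\chi .
\end{equation}

There is $\eps_1\in(0,1]$ such that each $x\in\supp\chi\smallsetminus Y$ has a subspace $Z(x)\in\F^+$ with
\begin{equation}\label{eq.Zx}
 \ell_{Z(x)}(x)\ge\eps_1d_Y(x),\qquad\text{and}\qquad\nabla m,\nabla\chi\in Z(x)\ \text{ near }x .
\end{equation}
Indeed, let $z_0\in Y^\perp$ be a unit vector and let $Z_0$ be as in Lemma~\ref{lem.gauge}. If $x^Y$ lies in a small cone around $z_0$, then $d_{Z_0}<\eps_0d_Y$, while $d_W/d_Y$ is bounded below for all $W\supset Y$ with $W\not\supset Z_0$. The planes $W\not\supset Y$ are handled by \eqref{eq.suppchi}. Finitely many such cones cover $Y^\perp\smallsetminus\{0\}$, which gives \eqref{eq.Zx} with a measurable choice of $Z(x)$.

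\subsection{A polarized virial identity}
Let $h:[0,\infty)\to[0,\infty)$ be smooth and non-decreasing, with
\begin{gather*}
 h=0\text{ on }[0,\tfrac12],\qquad h\text{ constant on }[3,\infty),\\
 h(t)\le t^\gamma\text{ for all }t,\qquad h(t)=t^\gamma\text{ on }[1,2].
\end{gather*}
Let $\rho_0:=8/\eps_1$. For $\rho\ge\rho_0$, we define a smooth, bounded vector field on $X$ by
\[
 \omega:=\rho^\gamma\,\chi\,h(m/\rho)\,\nabla m .
\]
It is supported in $S_\rho:=\supp\chi\cap\{m\ge\rho/2\}$. On $S_\rho$ we have $d_Y\ge\rho/4$, $\ell_{Z(x)}\ge2$, and
\begin{equation}\label{eq.omega}
 |\nabla^j\omega|\le C\rho^\gamma d_Y^{-j},\qquad0\le j\le3 .
\end{equation}
All constants are independent of $\rho$. Since $\gamma\le1$, the Jacobian matrix $\omega'$ is uniformly bounded. By \eqref{eq.Zx}, near $x\in S_\rho$ the field $\omega$ takes values in $Z(x)$ and depends only on the variables in $Z(x)$. In particular, $|\omega^W|\le Cd_W$ for all $W\in\F$: the left side is zero if $W\supset Z(x)$, and $d_W\ge\eps_1\rho/4$ otherwise.

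For small real $s$, the map $\Phi_s(x):=x+s\omega(x)$ is therefore a diffeomorphism of $X$ that changes each $d_W$ by a factor of at most two. Let $J(s):=\det(1+s\omega')$. The map $\psi\mapsto J(s)^{1/2}\psi\circ\Phi_s$ is unitary on $L^2$ and is an automorphism of $\Hs$. It transforms $H$ into $-\nabla\cdot B(s)\nabla+c(s)$, where
\begin{align*}
 B(s)&=(1+s\omega')^{-1}\bigl((1+s\omega')^{-1}\bigr)^{\mathsf T},\\
 c(s)&=V\circ\Phi_s+J(s)^{-1/2}\,\nabla\cdot\bigl(B(s)\nabla J(s)^{1/2}\bigr).
\end{align*}
Let $B_l$ and $c_l$ be their Taylor coefficients at $s=0$. For $l\ge1$ these are supported in $S_\rho$, the symmetric matrix $B_l(x)$ vanishes on $Z(x)^\perp$, and
\begin{equation}\label{eq.coeff}
 |B_l|\le C^l\rho^\gamma d_Y^{-1},\qquad|c_l|\le C_l\,\rho^\gamma d_Y^{-1-2\gamma}.
\end{equation}
The first bound follows from \eqref{eq.omega}. For the second, (V3) and \eqref{eq.Zx} give
\[
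 \frac1{l!}\bigl|\nabla^lV[\omega^l]\bigr|\le A_lC^l\rho^{l\gamma}d_Y^{-l-2\gamma}\le C_l\,\rho^\gamma d_Y^{-1-2\gamma}.
\]
The other summand of $c(s)$ is holomorphic on a fixed disc $|s|\le1/C$, where it is bounded by $C(|\nabla^3\omega|+|\nabla^2\omega|^2)\le C\rho^\gamma d_Y^{-3}$. We use Cauchy's estimates and $d_Y^{-3}\le d_Y^{-1-2\gamma}$.

\begin{lemma}\label{lem.virial}
The function $U(s):=J(s)^{1/2}u\circ\Phi_s$ is smooth in $s$ near $0$, with values in $H^1(\Omega)$. Its Taylor coefficients $U_k$ satisfy, for all $k\ge0$,
\begin{equation}\label{eq.virial}
 \sum_{i,j=0}^k\int\bigl(B_{i+j+1}\nabla U_{k-i}\cdot\nabla U_{k-j}+c_{i+j+1}\,U_{k-i}\,U_{k-j}\bigr)\,dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_s^k(u\circ\Phi_s)=(\nabla^ku\circ\Phi_s)[\omega^k]$ on $\Omega$. For $k\ge1$ this vanishes off $S_\rho$. Near $x\in S_\rho$ it involves only $\nabla_{Z(x)}^ku$, evaluated near a point where $\ell_{Z(x)}\ge1$. By \eqref{eq.unweighted}, each $s$-derivative of $U(s)$ is thus bounded in $H^1(\Omega)$ for small $s$, and Taylor's formula gives the smoothness. In the same way, (V3) shows that $c(s)-V$ is smooth in $s$ with values in $L^\infty$.

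The function $U(s)\in\Hs$ satisfies
\[
 \int B(s)\nabla U(s)\cdot\nabla\psi+(c(s)-E)\,U(s)\,\psi=0,\qquad\psi\in\Hs .
\]
We take $\psi=U(t)$ and subtract the same identity with $s$ and $t$ exchanged. The eigenvalue cancels, and we obtain
\[
 \int\frac{B(s)-B(t)}{s-t}\,\nabla U(s)\cdot\nabla U(t)+\frac{c(s)-c(t)}{s-t}\,U(s)\,U(t)=0 .
\]
The two quotients are smooth in $(s,t)$ with values in $L^\infty$, and their coefficients of $s^it^j$ are $B_{i+j+1}$ and $c_{i+j+1}$. The coefficient of $s^kt^k$ in the last identity is \eqref{eq.virial}.
\end{proof}

\subsection{Derivatives along the gradient of a gauge}

\begin{lemma}\label{lem.key}
The sequence
\[
 \mathsf N_k:=\frac1{k!}\bigl\|m^{k\gamma}\,\nabla^ku[(\nabla m)^k]\bigr\|_{L^2(I\cap\{m\ge\rho_0/2\})}
\]
is controlled. The bounds depend on $m$ only through $\eps_0$ and its derivatives of order at most four on $\{d_Y=1\}$.
\end{lemma}

\begin{proof}
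On $I$ we have $\chi=1$, so
\begin{equation}\label{eq.convex}
 \omega'=\rho^{\gamma-1}h'(m/\rho)\,\nabla m\otimes\nabla m+\rho^\gamma h(m/\rho)\,\nabla^2m
\end{equation}
is symmetric and non-negative there, and $B_l=(l+1)(-\omega')^l$. We define
\begin{gather*}
 \mathsf x_k(\rho)^2:=\rho^{1+\gamma}\int_I\omega'\nabla U_k\cdot\nabla U_k,\qquad
 \mathsf y_k(\rho)^2:=\int_{S_\rho}\Bigl(\frac\rho{d_Y}\Bigr)^{1+2\gamma}U_k^2,\\
 \mathsf z_k(\rho)^2:=\int_{S_\rho\cap O}\Bigl(\frac\rho{d_Y}\Bigr)^{1+2\gamma}d_Y^{2\gamma}\,|\nabla_{Z(x)}U_k|^2 .
\end{gather*}
These numbers are finite by Lemma~\ref{lem.virial}. Let $\mathsf x_k$, $\mathsf y_k$, and $\mathsf z_k$ be their $\ell^2$-norms over $\rho\in\{\rho_0,2\rho_0,4\rho_0,\dots\}$. To sum over $\rho$, we use
\begin{equation}\label{eq.sum}
 \sum_\rho\Bigl(\frac\rho{d_Y}\Bigr)^{1+2\gamma}1_{S_\rho}\le C .
\end{equation}

\emph{Step 1: $\mathsf z$ is controlled and $\mathsf y\preceq\mathsf N$.} The Taylor coefficients of $u\circ\Phi_s$ are $u_k:=\nabla^ku[\omega^k]/k!$. Those of $J(s)^{\pm1/2}$, denoted by $\iota_l^\pm$, satisfy $|\iota_l^\pm|+d_Y|\nabla\iota_l^\pm|\le C^{l+1}$ on $S_\rho$, and
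\begin{equation}\label{eq.Uu}
 U_k=\sum_{l=0}^k\iota_l^+u_{k-l},\qquad u_k=\sum_{l=0}^k\iota_l^-U_{k-l}.
\end{equation}
By \eqref{eq.Zx} and \eqref{eq.omega}, we have on $S_\rho$
\[
 |U_k|+d_Y^\gamma|\nabla_{Z(x)}U_k|\le C^{k+1}\sum_{j=0}^{k+1}\frac{d_Y^{j\gamma}}{j!}\,|\nabla_{Z(x)}^ju| .
\]
Since $x\in\Gamma(Y,Z(x),\eps_1)$, the estimates \eqref{eq.outer} and \eqref{eq.sum} show that $\mathsf z_k$ and the contribution of $O$ to $\mathsf y_k$ are controlled. On $I$, the inequality $h(t)\le t^\gamma$ gives
\begin{equation}\label{eq.noloss}
 |u_k|\le\frac{m^{k\gamma}}{k!}\bigl|\nabla^ku[(\nabla m)^k]\bigr|,\qquad\text{with equality if }\rho\le m\le2\rho .
\end{equation}
In the analytic case it is essential that no factor $C^k$ appears here. Now \eqref{eq.sum} and \eqref{eq.Uu} give $\mathsf y_k\le C_k+\sum_lC^{l+1}\mathsf N_{k-l}$.

\emph{Step 2: $\mathsf x\preceq\mathsf y$.} We multiply \eqref{eq.virial} by $\rho^{1+\gamma}$. The integral over $I$ of the gradient term with $i=j=0$ is $-2\mathsf x_k(\rho)^2$. Since $0\le\omega'\le C$ on $I$, the integrals over $I$ of the other gradient terms are bounded by $C^{i+j}\mathsf x_{k-i}(\rho)\mathsf x_{k-j}(\rho)$. By \eqref{eq.coeff}, and since $B_l(x)$ vanishes on $Z(x)^\perp$, the remaining terms are bounded by
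\[
 C_{i+j}\bigl(\mathsf z_{k-i}(\rho)\,\mathsf z_{k-j}(\rho)+\mathsf y_{k-i}(\rho)\,\mathsf y_{k-j}(\rho)\bigr).
\]
Here $C_{i+j}\le C_i'C_j'$ for the controlled sequence $C_i':=1+\max_{l\le2i}C_l$. Thus $2\mathsf x_k(\rho)^2\le2\mathsf x_k(\rho)P+P^2+R^2$, where
\[
 P:=\sum_{i=1}^kC^i\,\mathsf x_{k-i}(\rho),\qquad R:=\sum_{i=0}^kC_i'\bigl(\mathsf y_{k-i}(\rho)+\mathsf z_{k-i}(\rho)\bigr).
\]
Hence $\mathsf x_k(\rho)\le2P+R$. We take $\ell^2$-norms in $\rho$ and apply Lemma~\ref{lem.recursion} and Step 1.

\emph{Step 3: gaining one derivative.} The chain rule gives
\[
 \partial_s(u\circ\Phi_s)=\bigl((1+s\omega')^{-1}\omega\bigr)\cdot\nabla(u\circ\Phi_s),
\]
that is,
\begin{equation}\label{eq.next}
 (k+1)\,u_{k+1}=\sum_{l=0}^k\bigl((-\omega')^l\omega\bigr)\cdot\nabla u_{k-l}.
\end{equation}
On $I_\rho:=I\cap\{\rho\le m\le2\rho\}$ we have $h'(m/\rho)\ge\gamma/2>0$. So \eqref{eq.convex} gives $|\omega\cdot\eta|^2\le C\rho^{1+\gamma}\,\omega'\eta\cdot\eta$ for all $\eta\in X$. Replacing $\eta$ by $(\omega')^l\eta$, we get
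\[
 \bigl|(\omega')^l\omega\cdot\eta\bigr|\le C^{l+1}\bigl(\rho^{1+\gamma}\,\omega'\eta\cdot\eta\bigr)^{1/2}\qquad\text{on }I_\rho .
\]
We insert the second formula of \eqref{eq.Uu} into \eqref{eq.next} and note that $|\omega|\,|\nabla\iota_l^-|\le C^{l+1}$. Since $\rho/d_Y\ge1/2$ on $I_\rho$, this yields
\[
 \|u_{k+1}\|_{L^2(I_\rho)}\le\sum_{l=0}^kC^{l+1}\bigl(\mathsf x_{k-l}(\rho)+\mathsf y_{k-l}(\rho)\bigr).
\]
By the equality case of \eqref{eq.noloss}, the $\ell^2$-norm in $\rho$ of the left side is the contribution of $\{m\ge\rho_0\}$ to $\mathsf N_{k+1}$. The contribution of $\{\rho_0/2\le m\le\rho_0\}$ is controlled, by \eqref{eq.unweighted} and \eqref{eq.Zx}. Therefore $(\mathsf N_{k+1})_{k\ge0}\preceq\mathsf x+\mathsf y$.

The three steps give $\mathsf N_{k+1}\le C_k+\sum_{j=0}^kC_j\mathsf N_{k-j}$. Since $\mathsf N_0\le1$, Lemma~\ref{lem.recursion} shows that $\mathsf N$ is controlled.
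\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.infinity}]
Let $Z'$ be the smallest element of $\F^+$ that contains $Z$ and $Y$. Then $\ell_{Z'}=\min\{\ell_Z,\ell_Y\}$, so $\Gamma(Y,Z,\eps)\cap I\subset\Gamma(Y,Z',\eps)$ by \eqref{eq.suppchi}. In view of \eqref{eq.outer}, we may thus assume that $Z\supset Y$. We write $\Gamma:=\Gamma(Y,Z,\eps)$.

\emph{Derivatives along $Z\cap Y^\perp$.} For $x\in\Gamma$, the vector $x^Y/d_Y(x)$ belongs to the compact set of unit vectors $z_0\in Y^\perp$ with $d_W(z_0)\ge\eps$ for all $W\supset Y$, $W\not\supset Z$. For such a $z_0$, the space $Z_0$ of Lemma~\ref{lem.gauge} contains $Z$. We apply Lemma~\ref{lem.key} to the gauges given by Lemma~\ref{lem.gauge}. We use \eqref{eq.outer} on $O$ and \eqref{eq.unweighted} on $\{d_Y\le\rho_0\}$. On the rest of $\Gamma\cap\{x^Y\in\mathcal C\}$ we have $\nabla m=\xi$, so the $L^2$-norm of $d_Y^{k\gamma}\partial_\xi^ku$ there is at most $C_kk!$, uniformly in $\xi\in\mathcal B$. Lemma~\ref{lem.polar} and a finite covering by cones give \eqref{eq.PY} for the derivatives along $Z\cap Y^\perp$.

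\emph{Derivatives along $Y\ne\{0\}$.} Let $x\in\Gamma$. Then $\ell_Y\ge\ell_Z\ge\eps d_Y$ at $x$. Choose $W\not\supset Y$ with $\ell_Y(x)=d_W(x)$ and let $T:=Y\cap W$. By \eqref{eq.intersection}, $d_Y\le d_T\le2K\eps^{-1}\ell_Y$ at $x$. Hence $\Gamma\subset\bigcup_T\Gamma(T,Y,\eps/(2K))$, and the induction hypothesis gives \eqref{eq.PY} for the derivatives along $Y$.

\emph{Mixed derivatives.} Let each $v_i$ be a unit vector in $Y$ or in $Z\cap Y^\perp$. If a cell $Q_p$ contains a point $x\in\Gamma$, then $Q_p^*\subset\Gamma(Y,Z,\eps/16)$. We apply Lemma~\ref{lem.cells} with $t_i=\eps^2d_Y(x)^\gamma\le\ell_{v_i}(x)$ and take the $\ell^2$-norm over these cells. The two previous cases, with $\eps/16$ in place of $\eps$, then give \eqref{eq.PY}.
\end{proof}

\section{Regularity results for eigenfunctions and their optimality}\label{sec.results}

\subsection{Proof of the estimates}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
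Let $v$ be a unit vector and let $Z$ be the smallest element of $\F^+$ containing it. At each point, $\ell_v=\ell_Z$ equals $d_Y$ for some $Y\in\F$. If $\ell_v\ge1$ there, the point lies in $\Gamma(Y,Z,1)$. So Proposition~\ref{prop.infinity} gives \eqref{eq.far} when $\gamma>0$. Proposition~\ref{prop.local} now gives \eqref{eq.main} for $v_1=\dots=v_k$.

In general, choose a point $x$ in each non-empty cell and apply Lemma~\ref{lem.cells} to $f=\partial^\beta u$ with $t_i=w_{v_i}(x)$. It remains to multiply by $\delta(x)^{-a}$ and to take the $\ell^2$-norm over the cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.coulomb}(i)]
The operator $H$ is bounded below, and its eigenvalues are negative by the virial theorem $E\|u\|^2=-\|\nabla u\|^2$ \cite{Wei}. So one value of $E_0$ serves for all eigenfunctions. We apply Theorem~\ref{thm.main} in the analytic case, with $\nu=1$ and $\gamma=1/2$.
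\end{proof}

The estimates can be restated in terms of vector fields tangent to the collision planes.

\begin{lemma}\label{lem.fields}
Suppose that $u$ satisfies \eqref{eq.main} for some $\gamma\in[0,1]$. Let $\xi_1,\dots,\xi_k$ be measurable vector fields with $|\xi_i(x)^W|\le d_W(x)$ for all $W\in\F$. Then
\[
 \bigl\|\jx^{-k(1-\gamma)}\,\nabla^ku[\xi_1,\dots,\xi_k]\bigr\|\le C^kC_k\,k!\,\|u\| .
\]
\end{lemma}

\begin{proof}
Fix $x$ and list $\F$ as $W_1,W_2,\dots$ in order of increasing $d_W(x)$. Let $Z_0:=X$ and $Z_j:=Z_{j-1}\cap W_j$. A vector $\xi$ with $|\xi^W|\le d_W(x)$ for all $W$ is the sum of the vectors $\xi_{Z_{j-1}}-\xi_{Z_j}\in Z_{j-1}$. By \eqref{eq.intersection}, their lengths are at most $d_{Z_j}(\xi)\le Cd_{W_j}(x)\le C\ell_{Z_{j-1}}(x)$. We expand these vectors in fixed orthonormal bases of the elements of $\F^+$ and use $\ell_v\le\jx^{1-\gamma}w_v$.
\end{proof}

\begin{corollary}\label{cor.dilation}
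In the analytic case with $\gamma=1$, every bound state $u$ is dilation analytic, that is, $s\mapsto u((1+s)\,\cdot\,)\in L^2$ is analytic near $s=0$. This includes the bound states at thresholds.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem.fields}, $f_k(x):=\nabla^ku[x^k]$ satisfies $\|f_k\|\le C^{k+1}k!\|u\|$. The $k$th derivative of $u((1+s)x)$ in $s$ is $(1+s)^{-k}f_k((1+s)x)$.
\end{proof}

\subsection{Optimality}\label{ssec.sharp}

\begin{proof}[Proof of Theorem~\ref{thm.coulomb}(ii)]
Let
\[
 H=H_N=\sum_{i=1}^N\Bigl(-\Delta_{x_i}-\frac{\mathsf Z}{|x_i|}\Bigr)+\sum_{i<j}\frac1{|x_i-x_j|},\qquad q:=\mathsf Z-N+1>0 .
\]
We use two classical facts \cite[Chapter~XIII]{RS}. By the HVZ theorem, the essential spectrum of $H$ begins at $\Sigma:=\inf\operatorname{spec}H_{N-1}$. By Zhislin's theorem, $H_{N-1}$ has a ground state $\phi_0$, which is unique and hence rotation invariant. (For $N=1$, take $\Sigma=0$ and $\phi_0=1$.)

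Let $R_\theta=e^{\theta L}$ be the simultaneous rotation of all particles about the third axis. For an integer $l\ge1$, consider the trial function $\phi_0(x_1,\dots,x_{N-1})f_l(x_N)$, where $f_l(y):=(y_1+iy_2)^le^{-q|y|/(2l+2)}$. By Newton's theorem, its energy is at most $\Sigma-q^2/(2l+2)^2$. Hence $H$ has a normalized eigenfunction $u_l$ with
\[
 u_l\circ R_\theta=e^{il\theta}u_l,\qquad E_l\le\Sigma-q^2/(2l+2)^2 .
\]
We have $H\ge\Sigma-\mathsf Z/|x_i|$ for each $i$. IMS localization to a ball and to cones on which some $|x_i|$ is comparable to $|x|$ therefore gives $H\ge\Sigma-C\jx^{-1}$. It follows that $\int\jx^{-1}|u_l|^2\ge c\,l^{-2}$ for some $c>0$.

Suppose that all $u_l$ satisfy \eqref{eq.main} with the same constants and some $\gamma>1/2$. We may assume $\gamma<1$. Fix $k$ such that $p:=2k(1-\gamma)\ge1$. The matrix $L$ is skew-symmetric, has norm one, and preserves all collision planes. So Lemma~\ref{lem.fields} applies to the vector fields $L^jx$. Differentiating $u_l(R_\theta x)$ $k$ times at $\theta=0$, we find that $l^{2k}\int\jx^{-p}|u_l|^2$ is bounded in $l$. By Jensen's inequality, this quantity is at least $c^pl^{2k-2p}=c^pl^{2k(2\gamma-1)}$, a contradiction.
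\end{proof}

For general interactions, the exponent cannot be improved even for a single bound state.

\begin{proposition}\label{prop.example}
Let $0\le\gamma<1$, $X=\RR$, and $\F=\{\{0\}\}$. There are a real $V\in C^\infty(\RR)$, with $V^{(j)}=O(\jx^{-2\gamma-j})$ for all $j$, and a bound state $u$ such that $\jx^{k\gamma'}u^{(k)}\notin L^2$ for every $\gamma'>\gamma$ and all large $k$.
\end{proposition}

\begin{proof}
Let $b\in C_c^\infty(1,2)$ increase from $0$ to $1$, equal $1$ on an interval $D$, and then decrease to $0$. Let $f$ solve
\[
 f''=(72\,t^{-2}-\Lambda^2b)f\ \text{ on }[1,2],\qquad f(1)=1,\quad f'(1)=-8 .
\]
The Pr\"ufer angle of $f$ at $t=2$ is continuous in $\Lambda$ and tends to infinity. So there are arbitrarily large $\Lambda$ with $f'(2)=-4f(2)$. For these, $f$ is a multiple of $t^{-8}$ near both endpoints. The energy $\mathcal E:=(f')^2+(1+\Lambda^2b)f^2$ satisfies $|(\log\mathcal E)'|\le C+|(\log(1+\Lambda^2b))'|$. Hence
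\begin{equation}\label{eq.energy}
 C^{-1}\Lambda^{-4}\le\mathcal E\le C\Lambda^4\qquad\text{on }[1,2].
\end{equation}
On $D$, the zeros of $f$ are $O(1/\Lambda)$ apart. By Rolle's theorem, so are those of each fixed derivative of $f$. Repeated use of Poincar\'e's inequality and \eqref{eq.energy} give $\|f^{(k)}\|_{L^2(D)}\ge c_k\Lambda^{k-3}$ for $k\ge1$ and large $\Lambda$, with $c_k>0$.

Choose such values $\Lambda_j$ so that the numbers $R_j:=\Lambda_j^{1/(1-\gamma)}$ are large and $R_{j+1}\ge R_j^2$. For $x\ge1$, let
\[
 V(x):=72\,x^{-2}-\sum_jR_j^{-2\gamma}\,b(x/R_j),
\]
and let $u$ be the solution of $u''=Vu$ that equals $x^{-8}$ near $x=1$. Extend $u$ to a smooth odd function that is positive on $(0,1]$ and linear near $0$, and extend $V$ evenly, with $V=u''/u$ on $(0,1]$.

On $[R_j,2R_j]$, $u$ is a multiple of $f(x/R_j)$ with $\Lambda=\Lambda_j$. Between these intervals it is a multiple of $x^{-8}$. By \eqref{eq.energy}, the function $|x^8u|$ grows by a factor of at most $R_j^3$ on $[R_j,2R_j]$, and its values at the endpoints have ratio between $R_j^{-3}$ and $R_j^3$. Since $R_1\cdots R_j\le R_j^2$, we get $|u|\le x^{-2}$ for $x\ge1$ and $|u(R_j)|\ge R_j^{-11}$. Thus $u\in H^2(\RR)$ and $u(0)=0$, so $u$ is a bound state with $E=0$. Finally,
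\[
 \|\jx^{k\gamma'}u^{(k)}\|_{L^2(R_jD)}\ge c_kR_j^{k(\gamma'-\gamma)-14},
\]
which is unbounded in $j$ if $k(\gamma'-\gamma)>14$.
\end{proof}

\begin{remark}\label{rem.sharp}
In (i)--(iii) we take $X=\RR^3$ and $\F=\{\{0\}\}$.
\begin{enumerate}[(i)]
\item The hydrogen ground state $u=e^{-|x|}$ shows that $a=3/2$ is not allowed. It also shows that $w_v$ cannot be replaced by $\ell_v^\theta$, $\theta<1$, on $\{\ell_v\le1\}$, since $|\nabla^ku|$ is comparable to $|x|^{1-k}$ near $0$ for $k\ge1$. Nor can one have $C_k^{1/k}\to0$, since $u$ does not extend to an entire function.
\item The function $u=\jx^{-2}$ is a bound state for $V=\Delta u/u$, a symbol of order $-2$. So the weight $\ell_v$ obtained for $\gamma=1$ cannot be replaced by a higher power at infinity.
\item Let $u=e^{i\jx}\jx^{-2}$. Then $V=\Delta u/u$ is smooth on the radial compactification of $X$, so it belongs to the class of \cite{AMN}. For each $\gamma>0$, we have $\jx^{k\gamma}\partial_1^ku\notin L^2$ for large $k$. So $\gamma=0$ is optimal for that class. Since $V+1$ is a symbol of order $-1$, the reality of $V$ cannot be omitted from (V3).
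\item Let $\F=\{\{0\},Y\}$, where $Y\ne\{0\}$ has codimension three. Let $\mu$ be the measure on $Y$ with a compactly supported density in $L^2(Y)$ that is not smooth near some $y_0\ne0$. Then $u:=(1-\Delta)^{-1}\mu$ is in $L^2$ and solves $-\Delta u=-u$ on $\Omega$. If all $\nabla_Y^ku$ were square integrable near $y_0$, then all $\nabla_Y^k\mu$ would be in $H^{-2}$ near $y_0$, and the density would be smooth there. So the assumption $u\in\Hs$ cannot be replaced by $u\in L^2$.
\end{enumerate}
\end{remark}

Two questions are not decided here. Theorem~\ref{thm.coulomb}(ii) concerns uniform estimates, and it does not exclude a larger exponent for an individual threshold eigenfunction of an exact Coulomb potential. Also, for the real potentials of \cite{AMN} that do not satisfy (V3) with any $\gamma>0$, we obtain only the exponent $0$.

\appendix

\section{Coefficients that are smooth on $X_\F$}\label{app}

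We use the notation of \cite{AMN}. The space $X_\F=[X_{\mathrm{GV}}:\widehat\F]$ is the compact manifold with corners obtained by blowing up the closures $\widehat W$ of the planes $W\in\F$ in the Georgescu--Vasy compactification $X_{\mathrm{GV}}$. The blow-ups may be performed in any order compatible with inclusion \cite[Corollary~5.4 and Remark~5.5]{AMN}.

\begin{lemma}
Let $f\in C^\infty(X_\F)$ and $\{0\}\ne Z\in\F^+$. Then $\min\{\ell_Z,1\}^j\,|\nabla_Z^jf|$ is bounded on $\Omega$ for each $j$.
\end{lemma}

\begin{proof}
The family $\F_Z:=\{W\in\F\mid W\not\supset Z\}$ contains, with each of its elements, all smaller elements of $\F$. We may therefore blow it up first. Let $M:=[X_{\mathrm{GV}}:\widehat\F_Z]$ and let $r$ be a smoothed distance function to $\widehat\F_Z$. By \cite[Remark~4.16 and Lemma~5.12]{AMN}, $r$ is comparable to $\min\{\ell_Z,1\}$.

Let $v\in Z$. By \cite[Remark~4.25]{AMN}, applied repeatedly, $r\partial_v$ is a smooth vector field on $M$ that is tangent to all faces. Since $r$ is a product of boundary defining functions, $\partial_vr$ is smooth on $M$. The remaining planes contain $v$, so $r\partial_v$ is tangent to their lifts, by density. A vector field that is tangent to the faces and to the center of a blow-up lifts smoothly. Hence $r\partial_v$ is smooth on $X_\F$. The identity
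\[
 r^{j+1}\partial_vg=(r\partial_v-j\,\partial_vr)(r^jg)
\]
now shows by induction that $r^j\nabla_Z^jf$ is smooth on $X_\F$, and hence bounded.
\end{proof}

We also have $\partial_v^j(d_Y^{-\nu})=O(d_Y^{-\nu}\ell_v^{-j})$ for each $j$. The Leibniz rule then gives (V1) for the potentials of Example~\ref{ex.potentials}(a).

\end{document}
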